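# The Degrees of Freedom of Least Angle Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $C_p$ rule for Least Angle Regression (LARS) charges $k$ degrees of freedom for $k$ steps. This has been known to be exact under a positive cone condition on the design. We treat arbitrary designs, of any rank, with normal errors. Four results are obtained. (1) The degrees of freedom never exceed $k$, so $C_p$ never underestimates the risk on average. (2) An explicit condition on the design is necessary and sufficient for equality. When it fails, the degrees of freedom are below $k$ for every mean vector, take every value in $(-\infty,k)$, and have no unbiased estimator. (3) For pure noise, standardized covariates and $k\ge2$, the possible values are exactly those in $(1,k]$. (4) For linearly independent covariates, the same condition decides the conjecture of Efron, Hastie, Johnstone and Tibshirani that the last Lasso model with $k$ predictors has $k$ degrees of freedom. When it fails, those degrees of freedom are unbounded above.

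## 1. Introduction.

Choosing among fitted models requires a price for complexity. If $y\sim N(\mu,\sigma^2I)$ in $\mathbb R^n$ and $\hat\mu$ estimates $\mu$, the usual price is the *degrees of freedom*
$$df(\hat\mu)=\sigma^{-2}\sum_i \operatorname{cov}(\hat\mu_i,y_i)=\sigma^{-2}E[(y-\mu)'\hat\mu]. \tag{1.1}$$
It satisfies
$$E\|\hat\mu-\mu\|^2/\sigma^2=E\|y-\hat\mu\|^2/\sigma^2-n+2\,df(\hat\mu). \tag{1.2}$$

Efron, Hastie, Johnstone and Tibshirani (2004), henceforth EHJT, proposed the approximation $df(\hat\mu_k)\doteq k$ for the $k$-step LARS estimate $\hat\mu_k$. Their Theorem 4 proves equality under a positive cone condition. They conjectured the same approximation for $\tilde\mu_k$, the last model on the Lasso path with $k$ predictors.

Zou, Hastie and Tibshirani (2007) confirmed the conjecture under the positive cone condition. Without it their simulations showed a bias, though one of magnitude less than 1. The Lasso with a *fixed* penalty is a Lipschitz function of $y$, and its degrees of freedom follow from the formula of Stein (1981) for every design [Tibshirani and Taylor (2012)]. Stopping at a given number of predictors makes the penalty random, and the fit can then jump. We know of no earlier theorem on the sign or size of the resulting error.

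A small example shows what jumps can do. Suppose that $\|\hat\mu\|\le\|y\|$, and that near $\mu$ the estimate is linear on each side of a hyperplane through $\mu$ with unit normal $\nu$. Let $J$ be its jump at $\mu$ in the direction $\nu$. Putting $y=\mu+\sigma Z$ in (1.1) gives, as $\sigma\to0$,
$$df(\hat\mu)=\sigma^{-1}E[Z'J\,1\{\nu'Z>0\}]+O(1)=\frac{\nu'J}{\sigma\sqrt{2\pi}}+O(1). \tag{1.3}$$
Take the three unit covariates
$$x_1=(1,0,0)',\qquad x_2=(0,1,0)',\qquad x_3=(2,2,1)'/3. \tag{1.4}$$
For $y$ near $\mu=(2,1,-1)'$, LARS selects $x_1$, after which $x_2$ and $x_3$ are nearly tied. If $y_2+y_3>0$, then $x_3$ enters and $x_2$ follows at once, so $\hat\mu_2$ is near $(1,0,0)'$. If $y_2+y_3<0$, then $x_2$ enters and $x_3$ falls behind, so $\hat\mu_2$ is near $(13/7,6/7,0)'$. Hence
$$df(\hat\mu_2)=-\frac{3}{7\sigma\sqrt\pi}+O(1).$$

Our main result is that the sign in this example is universal: the jumps of LARS can only lower its degrees of freedom. We also determine exactly which designs lose degrees of freedom, and how many they can lose.

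Boundary corrections to Stein's formula were developed by Tibshirani (2015) and Mikkelsen and Hansen (2018), and we use the same integration by parts. Janson, Fithian and Hastie (2015) showed that jumps can make degrees of freedom unbounded, for best subset selection among other methods. The new ingredient is that the LARS residual lies in the same selection cone as the response.

Section 2 describes LARS geometrically and Section 3 states the results. They are verified in Section 4 (the bound and the case of equality), Section 5 (pure noise) and Section 6 (the Lasso).

## 2. The geometry of the LARS algorithm.

Let $X=(x_1,\dots,x_m)$ have rank $d$. Unless stated otherwise, the columns need not be standardized or linearly independent. The fits lie in the column space $\mathcal L(X)$ and depend on $y$ only through its projection there. We may therefore replace $\mathbb R^n$ by $\mathcal L(X)=\mathbb R^d$ without changing (1.1).

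Let $\mathcal X=\{\pm x_1,\dots,\pm x_m\}$, and consider the polytope
$$K=\{u: x'u\le1\text{ for all }x\in\mathcal X\},$$
familiar from the Lasso dual. For a nonempty face $F$, including $K$ itself, let
$$\mathcal A_F=\{x\in\mathcal X: x'u=1\text{ for all }u\in F\}.$$
Let $P_F$ be the orthogonal projection on the span of $\mathcal A_F$, whose dimension is the codimension of $F$.

The *foot* $v_F$ is the point of the affine hull of $F$ nearest the origin. It is the unique vector in the span of $\mathcal A_F$ with $x'v_F=1$ for all $x\in\mathcal A_F$. Thus $v_K=0$, and otherwise $v_F$ is the rescaled equiangular vector $u_{\mathcal A}/A_{\mathcal A}$ of EHJT. The foot need not belong to $F$.

We index the LARS residual $r(\lambda)$ by the maximal absolute correlation $\lambda$, which decreases to 0. For large $\lambda$ put $r(\lambda)=y$. While $r(\lambda)/\lambda$ lies in the relative interior of a face $F$, the active set is $\mathcal A_F$ and
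$$r(\lambda)=(I-P_F)y+\lambda v_F. \tag{2.1}$$
When $r(\lambda)/\lambda$ reaches a smaller face, that face replaces $F$. This is algorithm (2.8)–(2.13) of EHJT, in a form that also covers dependent columns. By (2.1), $\|r(\lambda)\|\le\|y\|$.

Within $F$, the point $r(\lambda)/\lambda$ moves along a ray from $v_F$ with direction $(I-P_F)y$. If the ray meets a face $G$ of $F$ with $\dim G\le\dim F-2$, then $(I-P_F)y$ lies in the span of $G-v_F$, a proper subspace of the range of $I-P_F$. So for $y$ outside finitely many hyperplanes, LARS visits a chain
$$K=F_0\supset F_1\supset\dots\supset F_d,\qquad \operatorname{codim}F_i=i,$$
entering $F_i$ at $\lambda_i$, where $\lambda_1>\dots>\lambda_d>\lambda_{d+1}=0$. Writing $v_i,\mathcal A_i,P_i$ for the quantities attached to $F_i$,
$$\hat\mu_k=y-r(\lambda_{k+1})=\sum_{i=1}^k(\lambda_i-\lambda_{i+1})v_i. \tag{2.2}$$

Call a chain $K=F_0\supset\dots\supset F_l$ with $\operatorname{codim}F_i=i$ *admissible* if, for each $i\geq 1$,
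$$x'v_{i-1}<1\qquad\text{for }x\in\mathcal A_i\setminus\mathcal A_{i-1}. \tag{2.3}$$
This says that $v_{i-1}$ is strictly on the inner side of the facet $F_i$ of $F_{i-1}$. LARS chains are admissible, since the ray from $v_{i-1}$ passes through the relative interior of $F_{i-1}$ before it meets $F_i$.

In an admissible chain, $v_i-v_{i-1}$ is nonzero, lies in the span of $\mathcal A_i$, and is orthogonal to $\mathcal A_{i-1}$. Hence $v_1,\dots,v_l$ is a basis for the span of $\mathcal A_l$. These orthogonal increments also appear in Gregory and Nordman (2026).

## 3. Degrees of freedom and $C_p$.

Let $\varphi$ denote the $N(\mu,\sigma^2I)$ density. The last fit $\hat\mu_d$ is least squares and has $d$ degrees of freedom, so the question concerns $k<d$.

**Theorem 1.** *For every design and $1\le k<d$ there is a nonnegative measure $M_k$, depending only on $X$ and $k$ and carried by finitely many hyperplanes, such that for all $\mu$ and $\sigma$,*
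$$df(\hat\mu_k)=k-\int\varphi\,dM_k\ \le\ k. \tag{3.1}$$

The measure is given explicitly in (4.4). By (1.2), the statistic $C_p=\|y-\hat\mu_k\|^2/\sigma^2-n+2k$ has bias $2\int\varphi\,dM_k\geq0$. Whether the bias vanishes is decided by the following condition.

**Foot condition of order $k$.** Every face of $K$ of codimension at most $k$ contains its foot.

**Theorem 2.** *Let $1\le k<d$.*

(a) *If the foot condition of order $k$ holds, then $df(\hat\mu_k)=k$ for all $\mu$ and $\sigma$.*

(b) *If it fails, then $df(\hat\mu_k)<k$ for all $\mu$ and $\sigma$. For fixed $\sigma$, as $\mu$ ranges over $\mathcal L(X)$, $df(\hat\mu_k)$ takes every value in $(-\infty,k)$. Neither $df(\hat\mu_k)$ nor the risk of $\hat\mu_k$ has an unbiased estimator.*

For linearly independent columns, every choice of covariates and signs defines a face. Maximizing $x_j'v_F$ over the signs turns the foot condition into
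$$\|(X_B'X_B)^{-1}X_B'x_j\|_1\le1\qquad\text{for all }|B|\le k,\ j\notin B. \tag{3.2}$$
This is the non-strict form of the exact recovery condition of Tropp (2004).

Call a matrix $H$ *diagonally dominant* if $H_{ii}\ge\sum_{j\ne i}|H_{ij}|$ for all $i$. Then (3.2) says that every set of at most $k+1$ columns has a diagonally dominant inverse Gram matrix. If the inverse of a Gram matrix is diagonally dominant, so are the inverses of its principal submatrices [Duan et al. (2011), Lemma 1]. It is therefore enough to check sets of exactly $k+1$ columns. The same authors show that the positive cone condition is equivalent to strict diagonal dominance of $(X'X)^{-1}$.

For unit columns and $k\ge2$, (3.2) holds when all correlations are at most $1/(2k-1)$ in absolute value [Duan et al. (2011), Corollary 2]. This threshold for $df=k$ is sharp. Indeed, $k+1$ columns with common correlation $-\rho$, where $1/(2k-1)<\rho<1/k$, give the value $k\rho/\{1-(k-1)\rho\}>1$ in (3.2).

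Negative degrees of freedom need a signal. The approximation can, however, fail almost completely without one.

**Theorem 3.** *If the columns have unit length and $\mu=0$, then $1<df(\hat\mu_k)\le k$ for $2\le k\le d$. For each $k\ge2$, every value in $(1,k]$ is attained by a design with linearly independent unit columns.*

Only the Gram matrix matters here, so the columns can also be taken centered.

For the Lasso, assume linearly independent columns and $1\le k<m$. Let $\lambda^*$ be the smallest $\lambda>0$ at which the minimizer of $\frac12\|y-X\beta\|^2+\lambda\|\beta\|_1$ has at most $k$ nonzero coefficients. Let $\tilde\mu_k$ be the fit at $\lambda^*$. With probability 1 this is the last Lasso model having exactly $k$ predictors.

**Theorem 4.** *Let the columns be linearly independent and $1\le k<m$. If the foot condition of order $k$ holds, then $\tilde\mu_k=\hat\mu_k$ almost surely and $df(\tilde\mu_k)=k$. If it fails, then $\sup_\mu df(\tilde\mu_k)=+\infty$ for every $\sigma$.*

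Design (1.4) illustrates this at the sparse mean $\mu=3x_1+2x_2$. Nearby, $\tilde\mu_2$ is close to $x_1+2x_3$ when $y_3>0$, and close to $\mu$ when $y_3<0$. So (1.3) gives $df(\tilde\mu_2)=2/(3\sigma\sqrt{2\pi})+O(1)$. We do not determine whether $df(\tilde\mu_k)$ can ever be less than $k$.

Combining Theorems 2 and 4, the following are equivalent for linearly independent columns:

1. $df(\hat\mu_k)=k$ for all $k$, at one value of $(\mu,\sigma)$;
2. $df(\tilde\mu_k)=k$ for all $k$, $\mu$ and $\sigma$;
3. $(X'X)^{-1}$ is diagonally dominant.

## 4. LARS properties.

This section verifies Theorems 1 and 2. The selection events of LARS are known to be polyhedral [Tibshirani, Taylor, Lockhart and Tibshirani (2016)], and EHJT showed that the fit has divergence $k$ almost everywhere. We begin by putting these facts in convenient coordinates.

### 4.1. Selection cones.

Fix $k<d$ and an admissible chain $F_0\supset\dots\supset F_{k+1}$. Every $y$ has a unique representation
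$$y=\sum_{i=1}^{k+1}g_iv_i+w,\qquad w\perp\mathcal A_{k+1}.$$
Put $\ell_i=\sum_{j\ge i}g_j$ and $\rho_i=\sum_{j\ge i}g_jv_j+w$, and define
$$C=\{y:\ g_i\ge0\text{ and }x'\rho_i\le\ell_i\text{ for all }x\in\mathcal X,\ 1\le i\le k+1\},\qquad Ry=\rho_{k+1}. \tag{4.1}$$
The map $R$ sets $g_1,\dots,g_k$ to zero. Thus $R^2=R$ and $\operatorname{trace}(I-R)=k$.

**Lemma 1.** *The cone $C$ has nonempty interior. Up to a null set, it is the set of responses whose LARS chain begins with $F_0,\dots,F_{k+1}$, and there $\hat\mu_k=(I-R)y$. Moreover,*
$$RC\subset C. \tag{4.2}$$

*Proof.* If LARS follows the chain, then (2.1) and (2.2) give $\ell_i=\lambda_i$ and $\rho_i=r(\lambda_i)$. So $y\in C$ and $\hat\mu_k=(I-R)y$.

For $x\in\mathcal A_i$ the constraint $x'\rho_i\le\ell_i$ is an identity. All the other constraints can be made strict simultaneously, as follows. Take $g_{k+1}=1$ and $\rho_{k+1}$ in the relative interior of $F_{k+1}$. Then choose $g_k,\dots,g_1$ in turn, positive and small. For $x\notin\mathcal A_{i+1}$, strictness at index $i$ follows by continuity. For $x\in\mathcal A_{i+1}\setminus\mathcal A_i$, we have $\ell_i-x'\rho_i=g_i(1-x'v_i)>0$ by (2.3).

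So $C$ has interior points, and at each of them $g_i>0$ and $\rho_i/\ell_i$ is in the relative interior of $F_i$. The broken line through $\rho_1=y,\rho_2,\dots,\rho_{k+1}$ then obeys (2.1) and is the LARS path.

Finally, replacing $y$ by $Ry$ replaces each pair $(\rho_i,\ell_i)$ by $(\rho_{k+1},\ell_{k+1})$, which satisfies the constraints. This proves (4.2). $\square$

*Proof of Theorem 1.* The vector field $\varphi(y)(I-R)y$ has divergence $\varphi(y)\{k-\sigma^{-2}(y-\mu)'(I-R)y\}$. Let $W$ range over the facets of $C$, with inward unit normals $\nu_W$ and surface measures $dS_W$. Since $\nu_W'y=0$ on $W$, the divergence theorem gives
$$E\big[\{k-\sigma^{-2}(y-\mu)'\hat\mu_k\}1_C\big]=\sum_W\int_W(\nu_W'Ry)\,\varphi(y)\,dS_W. \tag{4.3}$$
There is no term at infinity, because $\varphi$ decays rapidly. By (4.2), $Ry\in C$ for $y\in W$, so $\nu_W'Ry\ge0$. Summing (4.3) over all admissible chains proves (3.1), with
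$$dM_k=\sum_{C}\sum_{W}(\nu_W'Ry)\,dS_W.\qquad\square \tag{4.4}$$

### 4.2. The case of equality.

The terms of (4.4) cannot cancel, so each cone can be examined separately.

**Lemma 2.** *The cone $C$ contributes nothing to $M_k$ if and only if $(I-R)C\subset C$.*

*Proof.* Suppose $(I-R)C\subset C$. For $y\in W$, the numbers $\nu_W'Ry$ and $\nu_W'(I-R)y$ are nonnegative with sum 0, so both vanish.

Conversely, suppose $\nu_W'Ry$ vanishes on $W$. Since $W$ spans a hyperplane, $\nu_W'R=c\,\nu_W'$ for some $c$, and $R^2=R$ forces $c\in\{0,1\}$. Hence $\nu_W'(I-R)y=(1-c)\nu_W'y\ge0$ on $C$. If this holds for every facet, then $(I-R)C\subset C$. $\square$

**Lemma 3.** (a) *If $v_1,\dots,v_k\in K$, then $(I-R)C\subset C$.*

(b) *Suppose $(I-R)C\subset C$ and $1\le l\le k$. If $x'v_l\le1$ for all $x\in\mathcal A_{k+1}$, then $v_l\in F_l$.*

*Proof.* (a) The vector $(I-R)y$ has $g_{k+1}=0$ and $w=0$. Its constraints read $\sum_{j=i}^kg_jx'v_j\le\sum_{j=i}^kg_j$, and these hold.

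(b) Take $u$ in the relative interior of $F_{k+1}$. For small $\varepsilon>0$ we have $x'(u+\varepsilon v_l)\le1+\varepsilon$ for all $x\in\mathcal X$. This holds by hypothesis for $x\in\mathcal A_{k+1}$, and because $x'u<1$ for the other $x$. Hence $u+\varepsilon v_l\in C$. Applying $I-R$ gives $\varepsilon v_l\in C$, whose constraints at index $l$ say that $v_l\in K$. As $v_l$ is in the affine hull of $F_l$, it lies in $F_l$. $\square$

To use part (b) we need a supply of admissible chains. These can be built from the smallest face upward.

**Lemma 4.** *Let $H\subsetneq F$ be faces. Suppose $v_F$ is not in the affine hull of $H$, and $x'v_F\le1$ for all $x\in\mathcal A_H$. Then $H$ is a facet of some face $H'\subset F$ such that $x'v_{H'}<1$ for all $x\in\mathcal A_H\setminus\mathcal A_{H'}$.*

*Proof.* Consider the pointed cone
$$T=\{t\in\operatorname{span}\mathcal A_H:\ x't\le0\text{ for }x\in\mathcal A_H,\ \ x't=0\text{ for }x\in\mathcal A_F\}.$$
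Its extreme rays correspond to the faces $H'\subset F$ that have $H$ as a facet. If $e$ spans such a ray, the affine hull of $H'$ is that of $H$ plus $\mathbb Re$.

The vector $t=v_F-v_H$ is a nonzero element of $T$. It is a nonnegative combination of extreme rays, so $t'e>0$ for one of them. The foot of the corresponding $H'$ is the point of its affine hull nearest $v_F$, namely
$$v_{H'}=v_H+\frac{t'e}{e'e}\,e.$$
For $x\in\mathcal A_H\setminus\mathcal A_{H'}$ we have $x'e<0$, and so $x'v_{H'}<1$. $\square$

Repeated use of Lemma 4 with $F=K$ shows that *every proper face is the last member of an admissible chain.*

**Lemma 5.** *$M_k=0$ if and only if the foot condition of order $k$ holds.*

*Proof.* Sufficiency follows from Lemmas 2 and 3(a). Suppose then that $M_k=0$, so that $(I-R)C\subset C$ for every admissible chain. We show by downward induction on $l$ that every face $F$ of codimension $l$ contains its foot.

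Let $l=k$. Since $F$ is a polytope of positive dimension, one of its facets has $v_F$ strictly on its inner side. Append that facet to an admissible chain ending at $F$. By (2.3), Lemma 3(b) applies and gives $v_F\in F$.

Now let $1\le l<k$, and suppose $v_F\notin F$. By induction, every facet of $F$ contains its own foot. This has two consequences.

First, $v_F$ is not in the affine hull of any proper face of $F$. Otherwise it would be in the affine hull of a facet, would be the foot of that facet, and would lie in $F$.

Second, exactly one facet $G$ of $F$ has $v_F$ strictly on its outer side. There is at least one. For any such $G$, the point $v_G$ lies in $F$, and $v_F-v_G$ is an outward normal to $G$ in the affine hull of $F$. Thus $v_G$ is the unique point of $F$ nearest $v_F$, and the normal $v_F-v_G$ determines $G$.

Choose a vertex of $F$ outside $G$, and a face $H\subset F$ of codimension $k+1$ containing it. Let $u$ be in the relative interior of $H$. Then $u\notin G$, while $v_F$ satisfies every facet inequality of $F$ except that of $G$. So $u+\varepsilon(v_F-u)\in F$ for small $\varepsilon>0$. It follows that $x'v_F\le1$ for all $x\in\mathcal A_H$.

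Repeated use of Lemma 4 now joins $F$ to $H$ by faces satisfying (2.3). Precede these by an admissible chain ending at $F$. Lemma 3(b) gives $v_F\in F$, a contradiction. $\square$

*Proof of Theorem 2.* Part (a) follows from Lemma 5 and (3.1). In case (b), $M_k\ne0$. Since $\varphi>0$, we have $df(\hat\mu_k)<k$ for all $\mu$ and $\sigma$.

Some facet $W$ has a relative interior point $y_0$ with $\nu_W'Ry_0>0$. Take $\mu=y_0$. For small $\sigma$, the disc of radius $\sigma$ about $y_0$ in $W$ contributes at least $c/\sigma$ to $\int\varphi\,dM_k$, with $c>0$. So $df(\hat\mu_k)\to-\infty$ as $\sigma\to0$. If instead $\mu$ lies on none of the hyperplanes carrying $M_k$, the integral tends to 0. Since $\hat\mu_k$ is positively homogeneous, $df(\hat\mu_k)$ is a continuous function of $\mu/\sigma$ alone. Its range is therefore $(-\infty,k)$.

Finally, suppose $E\,h(y)=df(\hat\mu_k)$ for all $\mu\in\mathcal L(X)$, with $\sigma$ fixed. After averaging over the component of $y$ orthogonal to $\mathcal L(X)$, we may regard $h$ as a function on $\mathbb R^d$. By (3.1), the measures
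$$e^{-\|y\|^2/2\sigma^2}\{k-h(y)\}\,dy\qquad\text{and}\qquad e^{-\|y\|^2/2\sigma^2}\,dM_k(y)$$
have the same Laplace transform, so they are equal. This is impossible, because the second is singular and nonzero. By (1.2), an unbiased estimator of the risk would supply such an $h$. $\square$

*Remark 1.* The rate $1/\sigma$ is exact. Each integral in (4.3) is at most $\|R\|(\|\mu\|+\sigma\sqrt d)/(\sigma\sqrt{2\pi})$, so $k-df(\hat\mu_k)\le c_X(1+\|\mu\|/\sigma)$ for a constant $c_X$ depending on the design.

*Remark 2.* By Lemmas 2 and 3(a), only paths with a foot outside $K$ contribute to the deficit:
$$k-df(\hat\mu_k)=E\Big[\{k-\sigma^{-2}(y-\mu)'\hat\mu_k\}\,1\Big\{\max_{l\le k}\|X'v_l\|_\infty>1\Big\}\Big].$$
The approximation is therefore good when such paths are rare enough. The indicator can be read off the LARS output. Its complement is essentially the "Irrepresentable Check" that Azaïs and De Castro (2022) introduced for inference on the knots.

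## 5. The null model.

This section verifies Theorem 3. Take $\mu=0$ and $\sigma=1$, so that $df(\hat\mu_k)=E[y'\hat\mu_k]$, and write $g_i=\lambda_i-\lambda_{i+1}$.

Since $v_i'v_k=\|v_i\|^2$ for $i\le k$, (2.1) and (2.2) give
$$y'v_k=\sum_{i<k}g_i\|v_i\|^2+\lambda_k\|v_k\|^2>0.$$
Thus $y'\hat\mu_k$ increases strictly with $k$, from 0 to $\|y\|^2$. For unit columns, the foot of a facet of $K$ is the covariate that defines it, and this lies in $K$ by the Cauchy–Schwarz inequality. Theorem 2(a) gives $df(\hat\mu_1)=1$, and the bounds in Theorem 3 follow.

To approach the lower bound, we build a design in which steps $2,\dots,k$ are almost always very short.

**Lemma 6.** *For every $k\ge2$ there are designs of rank $2k+1$, with unit columns that are distinct up to sign, for which $df(\hat\mu_k)$ at $\mu=0$ is arbitrarily close to 1.*

*Proof.* Write vectors in $\mathbb R^{2k+1}$ as $y=(y_0;y_1,\dots,y_k)$, with $y_0\in\mathbb R$ and blocks $y_j=(y_{j1},y_{j2})\in\mathbb R^2$. Let $\Theta_N$ consist of $N$ equally spaced unit vectors in $\mathbb R^2$, where $N\ge4$ is even. Put $a=(1,0)$ and $c=\sqrt{1-\varepsilon^2}$, with $0<\varepsilon\le1/20$. The columns are
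$$z=k^{-1/2}(0;a,\dots,a),\qquad x_\theta=(c;\varepsilon k^{-1/2}\theta_1,\dots,\varepsilon k^{-1/2}\theta_k),\quad\theta\in\Theta_N^k.$$
Call the vectors $\pm x_\theta$ the *cluster*. Since $\Theta_N=-\Theta_N$, their correlations with a residual $r$ are the numbers
$$\pm c\,r_0+\varepsilon k^{-1/2}\sum_j\theta_j'r_j,\qquad\theta\in\Theta_N^k. \tag{5.1}$$
Once one member of the cluster is active, the active members are exactly the maximizers of (5.1). Their $\theta_j$ range independently over the maximizers of $\theta_j'r_j$. They share the sign of their zeroth coordinate unless $r_0=0$, and $r_0=0$ forces $\lambda\le\varepsilon\|y\|$.

We let $\varepsilon\to0$ along a sequence, and then $N\to\infty$. Discarding a null set, fix $y$ such that:

- LARS has no ties for any of these designs;
- each block $y_j$ has a unique maximizer in each $\Theta_N$;
- $|y_0|\ne|z'y|$;
- $L=\min(|y_0|,|z'y|)$ and $\kappa=\min_j|y_{j2}|/\|y\|$ are positive.

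*The first two entries.* Fix $N$ and let $\varepsilon$ be small. If $\pm z$ enters first, a cluster member enters next, at $\lambda_2=|y_0|+O(\varepsilon)$. If a cluster member enters first, moving along it changes $z'r$ and the blocks $r_j$ by only $O(\varepsilon)$. No other cluster member can then enter while $\lambda\geq L/2$, so $\pm z$ enters at $\lambda_2=|z'y|+O(\varepsilon)$. In both cases $\mathcal A_2$ contains $z^*=\pm z$ and a cluster member $x^*$, and $\lambda_2\to L$.

*A free block.* Each block in which the cluster members of $\mathcal A_k$ disagree supplies a nonzero vector in the span of $\mathcal A_k$ supported on that block. These vectors and $x^*$ are linearly independent, so there are at most $k-1$ such blocks. Hence in some block $j$ all cluster members of $\mathcal A_k$ share one direction $\vartheta\in\Theta_N$.

Let $\vartheta^\perp$ be a unit vector perpendicular to $\vartheta$. Throughout steps $2,\dots,k$, the angle between $r_j$ and $\vartheta$ is at most $\pi/N$, so
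$$|r_j'\vartheta^\perp|\le\pi\|y\|/N. \tag{5.2}$$
The first step changes $r_{j2}$ by at most $\varepsilon\|y\|$, so $|r_{j2}(\lambda_2)|\ge(\kappa-\varepsilon)\|y\|$. With (5.2), this shows that the second coordinate of $\vartheta$ has absolute value at least $\kappa-\varepsilon-\pi/N$. For large $N$ and small $\varepsilon$, therefore,
$$|a'\vartheta^\perp|\ge\kappa/2. \tag{5.3}$$

*Later steps are short.* Let $2\le i\le k$, and suppose $\lambda_i>\varepsilon\|y\|$. Write $v_i$ as $\alpha z^*$ plus a combination of active cluster members whose coefficients sum to $\beta$. Every active covariate has inner product 1 with $v_i$, so $\|v_i\|^2=\alpha+\beta$. The equations $x^{*\prime}v_i=1$ and $(z^*+x^*)'v_i=2$ give
$$c^2\beta\le1+\varepsilon\|v_i\|,\qquad\|v_i\|^2\ge2/(1+\varepsilon).$$
For $\varepsilon\le1/20$ these imply $\beta\le\frac23\|v_i\|^2$, and so $\alpha\ge\|v_i\|^2/3$.

Block $j$ of $v_i$ is $k^{-1/2}(\pm\alpha a+\varepsilon\beta\vartheta)$. During step $i$, then, $r_j'\vartheta^\perp$ changes in absolute value by $g_i\alpha k^{-1/2}|a'\vartheta^\perp|$. By (5.2) and (5.3),
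$$g_i\le g_i\|v_i\|\le g_i\|v_i\|^2\le\delta_N:=\frac{12\pi\sqrt k\,\|y\|}{\kappa N}. \tag{5.4}$$
Take $N$ so large that $k\delta_N<L/2$, and then $\varepsilon$ so small that $\lambda_2>3L/4$ and $\varepsilon\|y\|<L/4$. By induction, $\lambda_i>\varepsilon\|y\|$ and (5.4) hold for all $2\le i\le k$. Consequently
$$y'(\hat\mu_k-\hat\mu_1)\le k\|y\|\delta_N.$$

The left side lies between 0 and $\|y\|^2$ for every design. Two applications of Fatou's lemma give
$$\limsup_{N\to\infty}\limsup_{\varepsilon\to0}E[y'(\hat\mu_k-\hat\mu_1)]=0.$$
Since $df(\hat\mu_1)=1$, the lemma follows. $\square$

*Proof of Theorem 3.* Lemma 7 of the Appendix converts these designs into designs with $m$ linearly independent unit columns and $df(\hat\mu_k)$ still arbitrarily close to 1.

For fixed $m$, let $G$ range over the convex set of positive definite correlation matrices, and take $X=G^{1/2}$. Admissibility and the strict inequalities in (4.1) persist under small changes of $G$, and $R$ varies continuously. By dominated convergence, $df(\hat\mu_k)$ is continuous in $G$. It equals $k$ at $G=I$, so every intermediate value occurs. $\square$

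## 6. Lasso properties.

This section verifies Theorem 4. The columns are now linearly independent, so $d=m$. A *signed set* $B\subset\mathcal X$ contains no pair $\pm x_j$. It is the active set of a face $F_B$, with foot $v_B$ and projection $P_B$. If $S=B\cup\{x\}$ is a larger signed set, then
$$v_S=v_B+\frac{1-x'v_B}{\|(I-P_B)x\|^2}(I-P_B)x. \tag{6.1}$$
So the coefficient of $x$ in $v_S$ has the sign of $1-x'v_B$.

We use the Karush–Kuhn–Tucker conditions in the following form. A nonnegative combination $b$ of the members of $B$ is the Lasso fit at $\lambda$ whenever
$$(y-b)/\lambda\in F_B, \tag{6.2}$$
and the Lasso fit satisfies (6.2) with $B$ its signed support. The fit is $y$ minus the projection of $y$ on $\lambda K$. It is therefore continuous in $(y,\lambda)$ and has norm at most $\|y\|$.

*Proof of Theorem 4 when the foot condition holds.* By (6.1), the feet $v_1,\dots,v_{k+1}$ have nonnegative coefficients. By (2.3), each covariate has a positive coefficient in the step at which it enters. So the first $k+1$ steps of LARS satisfy (6.2). In particular, $\hat\mu_k$ is the Lasso fit at $\lambda_{k+1}$ and has $k$ predictors, and just below $\lambda_{k+1}$ there are $k+1$.

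Suppose the Lasso fit $b$ at some $\lambda'$ has signed support $B$ with $|B|\le k$. Since $v_B\in F_B$, the vector $b-(\lambda-\lambda')v_B$ satisfies (6.2) for $\lambda>\lambda'$, until one of its coefficients reaches zero. The argument then repeats with the smaller support. Thus the Lasso has at most $k$ predictors for all $\lambda\ge\lambda'$, which forces $\lambda'\ge\lambda_{k+1}$. Hence $\lambda^*=\lambda_{k+1}$ and $\tilde\mu_k=\hat\mu_k$, and Theorem 2(a) applies. $\square$

For the converse we need the linear pieces of $\tilde\mu_k$. Consider pairs $p=(B,x)$ for which $|B|=k$, $S=B\cup\{x\}$ is a signed set of size $k+1$, and $x'v_B\ne1$.

The spans of $B$ and of $F_S$ have dimensions $k$ and $m-k$. A vector in both has equal inner products with all members of $S$, so it is a multiple of $v_B$, and it is zero because $x'v_B\neq1$. Hence
$$D_p=\{b+\lambda u:\ b\in\operatorname{cone}(B),\ \lambda\ge0,\ u\in F_S\}$$
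is a full-dimensional direct sum of two cones, and $b=b_p(y)$ and $\lambda=\lambda_p(y)$ are linear in $y$.

For $y$ interior to $D_p$, the Lasso fit at $\lambda_p(y)$ is $b_p(y)$. Its signed support is exactly $B$, and the maximally correlated set is exactly $S$. In particular,
$$\lambda_p(y)\ne\lambda_{p'}(y)\quad\text{if }p\ne p'\text{ and }y\text{ is interior to both cones.} \tag{6.3}$$

Now let $B$ and $S$ be the signed support and the maximally correlated set at $\lambda^*$. Then $|B|\le k$. Also $|S|\ge k+1$, since $S$ contains the support just below $\lambda^*$. The response lies in $\operatorname{span}B+\operatorname{span}F_S$, which has dimension at most $|B|+m+1-|S|$. So outside finitely many proper subspaces, $|B|=k$, $|S|=k+1$ and the sum is direct. The last fact excludes $x'v_B=1$. Therefore
$$\lambda^*=\min\{\lambda_p(y):y\in D_p\},$$
and $\tilde\mu_k=b_p(y)$ for the minimizing pair.

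Let $\mathcal H$ be a finite family of hyperplanes through the origin that contains these exceptional subspaces, the facets of all the $D_p$, and the sets $\{\lambda_p=\lambda_{p'}\}$ for distinct linear functions. The minimizing pair is constant on each open cell cut out by $\mathcal H$.

*Proof of Theorem 4 when the foot condition fails.* By the discussion after (3.2) and by (6.1), there is a signed set $S$ of size $k+1$ such that $v_S$ has a negative coefficient. The coefficients sum to $\|v_S\|^2>0$, so some $x\in S$ has a positive one. Put $B=S\setminus\{x\}$ and $p=(B,x)$. Then $x'v_B<1$.

Take $u$ in the relative interior of $F_S$ and $b$ in the relative interior of $\operatorname{cone}(B)$. The half-line
$$y_c=u+cb,\qquad c>0,$$
lies in the interior of $D_p$, with $\lambda_p=1$ and $b_p=cb$. We choose $u$ and $b$ so that it lies in no member of $\mathcal H$ and meets no intersection of two members. This is possible because the image of a subspace of codimension 2 under the maps $y\mapsto y+t\,b_p(y)$, $t\in\mathbb R$, is a null set.

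*For large $c$, $\lambda^*=1$.* Residual correlations are at most 1 in absolute value for $\lambda\le1$. So the Lasso coefficients change by an amount bounded independently of $c$ as $\lambda$ falls from 1 to 0. For large $c$ the signed support therefore contains $B$ throughout. If it equalled $B$ at some $\lambda<1$, the residual would be $u-(1-\lambda)v_B$. Its correlation with $x$ would be $1-(1-\lambda)x'v_B>\lambda$, which is impossible.

*For small $c$, $\lambda^*<1$.* At response $u$ and penalty 1, only the members of $S$ are maximally correlated. By continuity, there is a $\delta>0$ such that for all small $c$ the signed support at $\lambda=1-\delta$ is contained in $S$. If it were all of $S$, the fit would be
$$P_Sy_c-(1-\delta)v_S=cb+\delta v_S.$$
This has a negative coefficient when $c$ is small. So the support has at most $k$ members.

It follows that at some point $y^*=y_{c^*}$ the half-line passes from a cell with minimizing pair $p'\ne p$ into a cell with minimizing pair $p$. The point $y^*$ lies on exactly one member of $\mathcal H$. Let $\nu$ be its unit normal, oriented so that $\nu'b>0$.

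By continuity, $y^*\in D_{p'}$ and $\lambda_{p'}(y^*)\le1$. If $y^*$ were interior to $D_{p'}$, then (6.3) would give $\lambda_{p'}(y^*)<1$, and $p$ would not be minimizing just beyond $c^*$. So $y^*$ lies on a facet of $D_{p'}$, and this facet is orthogonal to $\nu$.

The vectors $b_{p'}(y^*)$ and $y^*-b_{p'}(y^*)$ belong to $D_{p'}$ and sum to $y^*$, so both lie on that facet. Thus $\nu'b_{p'}(y^*)=0$. The jump $J=c^*b-b_{p'}(y^*)$ of $\tilde\mu_k$ therefore satisfies
$$\nu'J=c^*\nu'b>0.$$
By (1.3), $df(\tilde\mu_k)\to+\infty$ at $\mu=y^*$ as $\sigma\to0$. Since $df(\tilde\mu_k)$ depends only on $\mu/\sigma$, the theorem follows. $\square$

## Appendix. Passage to linearly independent covariates.

**Lemma 7.** *Let $X$ be $d\times m$ of rank $d>k$, with columns distinct up to sign. Let $X_\eta$ have the lifted columns $(x_j;\eta e_j)\in\mathbb R^{d+m}$, where $e_j$ is the $j$th coordinate vector. At $\mu=0$, the degrees of freedom of $k$-step LARS for $X_\eta$ converge to those for $X$ as $\eta\to0$.*

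The lifted columns are linearly independent. If the $x_j$ have unit length, the lifts have a common length, and rescaling them does not change the fits.

*Proof.* Write the response as $(y;\xi)$, and discard a null set. We show by induction on $i\le k+1$ that, for small $\eta$, the first $i$ entrants are lifts of a basis $B\subset\mathcal A_i$ for the span of $\mathcal A_i$, and that their entry times tend to $\lambda_1,\dots,\lambda_i$. There are finitely many possible $B$, so we may fix one by passing to a subsequence.

Assume the claim for some $i\le k$; the case $i=0$ is empty. Since $B$ is linearly independent, the lifted residual in step $i$, an affine function of $\lambda$, converges to $(r(\lambda);\xi)$, with $r(\lambda)$ given by (2.1) for $F_i$. Its last $m$ coordinates are $\xi+O(\eta)$ on bounded ranges of $\lambda$. Call $\lambda$ minus the correlation of a signed covariate its *slack*.

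Let $x\in\mathcal A_i\setminus B$. Then $x=\sum_{a\in B}c_aa$, and taking inner products with $v_i$ gives $\sum c_a=1$. Write $\xi_x=\pm\xi_j$ when $x=\pm x_j$. The lifts of the members of $B$ have slack zero, so the lift of $x$ has slack
$$\eta\Big(\sum_{a\in B}c_a\xi_a-\xi_x\Big)+O(\eta^2).$$
The leading coefficient is almost surely nonzero, so this covariate does not enter in step $i$.

For $x\notin\mathcal A_i$, the slack converges to $\lambda-x'r(\lambda)$, which is positive on $(\lambda_{i+1},\lambda_i]$. It changes sign at $\lambda_{i+1}$ if $x\in\mathcal A_{i+1}$, and is positive there otherwise. So the next entrant lifts a member of $\mathcal A_{i+1}\setminus\mathcal A_i$, which lies outside the span of $\mathcal A_i$, and its entry time tends to $\lambda_{i+1}$. This completes the induction.

The lifted $k$-step fit thus converges to $(\hat\mu_k(y);0)$. Its inner product with $(y;\xi)$ lies between 0 and $\|y\|^2+\|\xi\|^2$, and dominated convergence finishes the proof. $\square$
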